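\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sgn}{\operatorname{sign}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}

\title{Strong Solutions of Coupled Forward-Backward SDEs\\ beyond the Markovian Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Markovian forward-backward SDE with bounded Lipschitz coefficients and uniformly elliptic diffusion matrix has a unique solution on every time interval. We show that this theorem has no non-Markovian counterpart. We construct a bounded Lipschitz functional $g$ of the path such that the system $\ud X^1=(2+Y)\ud W^1$, $\ud X^2=\ud W^2$, $Y_t=\E[g(X)|\F_t]$ has no solution adapted to $W$. We then characterize the couplings for which strong solutions exist for all bounded Lipschitz path-dependent data: the backward component must act on the drift alone, and only in the directions of the noise. For these couplings we prove strong existence and uniqueness on any interval for quadratic generators and data that are merely differentiable in the variational (Malliavin) sense. Finally we show that existence also fails for finite dimensional systems with bounded random Lipschitz coefficients and additive nondegenerate noise.
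\end{abstract}

\section*{Introduction}

Solutions of \emph{backward stochastic differential equations (BSDEs)} are used to compute hedging strategies, optimal controls and equilibrium prices. Once a strategy is implemented, it changes the dynamics of the state on which the terminal condition depends. One is thus led to \emph{coupled forward-backward SDEs (FBSDEs)}
\begin{align*}
X_t&=x+\int_0^t b(s,X,Y_s,Z_s)\,\ud s+\int_0^t\sigma(s,X,Y_s)\,\ud W_s,\\
Y_t&=g(X)+\int_t^T f(s,X,Y_s,Z_s)\,\ud s-\int_t^T Z_s\,\ud W_s .
\end{align*}
The coefficients may depend on the past of $X$, as they do for Asian or lookback payoffs. A solution is called \emph{strong} if it is adapted to the filtration of $W$.

Ankirchner, Imkeller and dos Reis \cite{AIR} showed that, without feedback, the solution of a quadratic BSDE inherits classical and variational differentiability from its data. With feedback, estimates of this kind are needed already for existence. A Lipschitz system can be solved on a short interval, whose length depends on the Lipschitz constant of the terminal condition (see \cite{Ant}, \cite{MY}). Local solutions can therefore be pasted together as long as the derivative of $Y$ with respect to the state stays bounded.

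In the Markovian case nondegenerate noise provides such a bound. This is the basis of the four step scheme of Ma, Protter and Yong \cite{MPY} and of the theorem of Delarue \cite{Del}: for bounded Lipschitz coefficients and uniformly elliptic $\sigma$ there is a unique strong solution on every interval. See \cite{DG} and \cite{Jac} for weak solutions and for quadratic systems. Outside the Markovian case the general global results assume monotonicity (\cite{HP}, \cite{PW}), or conditions which keep the derivative of a decoupling field bounded (\cite{Zha}, \cite{FI}, \cite{MWZZ}, and \cite{HRT} for path-dependent coefficients). One can also pass to weak solutions (\cite{AM}, \cite{WZ}). The examples without strong solution that we know of have unbounded or non-Lipschitz coefficients, or a diffusion coefficient depending on $Z$. To our knowledge it has remained undecided whether Delarue's theorem extends to path-dependent data, and even whether bounded Lipschitz coefficients always yield at least one strong solution.

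In this paper we answer both questions in the negative. Existence fails for a uniformly elliptic system with no drift, no generator and a scalar backward component, in which only the terminal condition depends on the path (Theorem \ref{th:elliptic}). The example is part of a complete characterization (Theorem \ref{th:class}). A coupling is strongly solvable for all bounded Lipschitz data if and only if it can be removed by a Girsanov transformation. For Lipschitz data, the sufficiency of this condition is within reach of the pasting arguments of \cite{HRT} and \cite{Nam}. We prove it in the setting of \cite{AIR}, where the generator is quadratic and the data are only Malliavin differentiable (Theorem \ref{th:pos}). There $Z$ may be unbounded, and a Lipschitz decoupling field need not exist. Theorem \ref{th:random} gives a counterexample in the classical framework of random coefficients.

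The counterexamples rest on the following mechanism. If $Y$ drives the volatility, then a Lipschitz functional of the path can estimate $Y$ from many small increments of $X$. Feeding this estimate into the terminal condition closes a loop. If the gain of the loop is just below one, as in the linear examples going back to \cite{Ant}, the loop amplifies a very small input to a prescribed size. We concatenate infinitely many such amplifiers on intervals accumulating at time $0$. Between two of them we add a uniform random variable, a device known as dithering in signal processing \cite{Sch}, which makes the conditional expectation exactly affine again. The amplification is so strong that the Lipschitz constants of all stages are summable. Every solution must then transmit a sign from stage to stage through independent random flips. By the argument of Tsirelson \cite{Tsi} (see also \cite{Yor}), such a sign cannot be adapted to $W$.

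For the positive result we combine the $BMO$ estimates of \cite{AIR} with the rotations of Brownian motion used by Geiss and Ylinen \cite{GY}. This shows that the feedback drift is Malliavin differentiable. We then prove pathwise uniqueness for every adapted drift with this property. \"Ust\"unel and Zakai \cite{UZ} obtained the corresponding invertibility of adapted shifts under additional integrability conditions. We avoid those by interpolating between two solutions, as is done for Markovian SDEs in \cite{GM}.

The paper is organized as follows. Section \ref{sec:prelim} collects notation and known results, and Section \ref{sec:main} states the theorems. Sections \ref{sec:sobolev} and \ref{sec:apriori} prove the positive results. In Section \ref{sec:feedback} we study a single feedback loop, and in Section \ref{sec:nonex} we use it to construct the path-dependent counterexamples. Section \ref{sec:random} treats random coefficients.

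\section{Preliminaries}\label{sec:prelim}

Let $T>0$ and let $W$ be a $d$-dimensional Brownian motion on its canonical space, with augmented filtration $(\F_t)$. We write $\E_t=\E[\,\cdot\,|\F_t]$, and $\|\cdot\|_p$ for the $L^p$ norm. Let $\cC$ be the space of continuous paths $x:[0,T]\to\R^d$ with $x_0=0$, let $\|x\|_{[0,t]}=\sup_{s\le t}|x_s|$, and let $\mu$ be the Wiener measure on $\cC$. A Borel coefficient $\phi$ is called \emph{Lipschitz} if
\[
|\phi(t,x,y,z)-\phi(t,x',y',z')|\le K\big(\|x-x'\|_{[0,t]}+|y-y'|+|z-z'|\big)
\]
for some constant $K$. For terminal conditions the norm $\|\cdot\|_{[0,T]}$ is used. A \emph{strong solution} of an FBSDE is an $(\F_t)$-progressively measurable triple $(X,Y,Z)$ satisfying the equations, with $X$ and $Y$ continuous, $Y$ real valued and bounded, and $\E\int_0^T|Z_t|^2\ud t<\infty$. If the generator vanishes we write the backward equation as a conditional expectation. Throughout,
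\[
\chi(r)=\max\{-1,\min\{1,r\}\},\qquad r\in\R .
\]

For a progressively measurable process $\Lambda$ let $\|\Lambda\|^2_{BMO}=\sup_\tau\|\E[\int_\tau^T|\Lambda_s|^2\ud s\,|\F_\tau]\|_\infty$, where $\tau$ runs through the stopping times. The first three of the following facts are in \cite{Kaz}. The fourth follows from It\^o's formula for $e^{\lambda Y}$ with large $\lambda$.

\begin{lemma}[Properties of $BMO$ processes]\label{lem:bmo}
Let $M$ be a Brownian motion relative to some filtration, and let $\|\Lambda\|_{BMO}\le K$.
\begin{itemize}
\item[1)] All moments of $\int_0^T|\Lambda_s|^2\ud s$ and of $\exp\int_0^T|\Lambda_s|\ud s$ are bounded in terms of $K$ and $T$.
\item[2)] The stochastic exponential $\cE=\cE(\int\Lambda\,\ud M)$ is a martingale. There are $r>1$ and $C$, depending only on $K$, such that $\E[(\cE_T/\cE_t)^r|\F_t]\le C$.
\item[3)] A process with finite $BMO$ norm keeps this property under the measure $\cE_T\cdot P$.
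\item[4)] If $Y$ is bounded and $\ud Y=-G\,\ud t+Z\,\ud M$ with $|G|\le K(1+|Z|^2)$, then $\|Z\|_{BMO}$ is bounded in terms of $K$, $T$ and the bound on $Y$.
\end{itemize}
\end{lemma}

Let $H=L^2([0,T];\R^d)$. For a separable Hilbert space $E$, let $\D^{1,2}(E)$ be the Malliavin-Sobolev space of $E$-valued functionals on $(\cC,\mu)$, and let $\D^{1,\infty}=\bigcap_{p>1}\D^{1,p}(\R)$; see \cite{Nua}. Given independent Brownian motions $B$ and $B'$, put
\[
B^\vp=B\cos\vp+B'\sin\vp,\qquad 0<\vp\le1 .
\]
The next criterion is known (compare \cite{GY}).

\begin{lemma}\label{lem:rot}
If $\Psi\in L^2(\mu;E)$ and $\E|\Psi(B)-\Psi(B^\vp)|^2\le C\vp^2$ for all $\vp$, then $\Psi\in\D^{1,2}(E)$.
\end{lemma}
\begin{proof}
Let $\Psi_n$ be the component of $\Psi$ in the $n$th Wiener chaos. By Mehler's formula the left hand side equals $2\sum_n(1-\cos^n\vp)\E|\Psi_n|^2$. Fatou's lemma gives $\sum_n n\E|\Psi_n|^2\le C$, and this characterizes $\D^{1,2}(E)$.
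\end{proof}

We need the following special case of the Markovian theory.

\begin{theo}[Delarue \cite{Del}, Theorem 2.6 and Corollary 2.8]\label{th:delarue}
Let $m:\R\to\R^d$, $\Sigma:\R\to\R^{d\times d}$ and $G:\R^d\to\R$ be bounded and Lipschitz, with $\Sigma\Sigma^*$ uniformly positive definite. For every $(t,x)$ the system
\[
X_r=x+\int_t^r m(Y_s)\,\ud s+\int_t^r\Sigma(Y_s)\,\ud W_s,\qquad Y_r=\E_r[G(X_T)],\qquad r\in[t,T],
\]
has a unique strong solution, and $Y_r=u^G(r,X_r)$ for a continuous function $u^G$. This function is Lipschitz in $x$, with a constant depending only on $d$, $T$, the ellipticity constant, and the bounds and Lipschitz constants of $m$, $\Sigma$ and $G$.
\end{theo}

\begin{lemma}\label{lem:stab}
If $G$ and $G'$ obey a common bound and a common Lipschitz condition, then $\|u^G-u^{G'}\|_\infty\le C\|G-G'\|_\infty$, where $C$ has the same dependence as in Theorem \ref{th:delarue}.
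\end{lemma}
\begin{proof}
Start both systems at $(t,x)$ and let $s\in[t,t+\delta]$, $\delta\le1$. Since $Y-Y'$ is a martingale, $\|X_s-X'_s\|_2\le C\sqrt\delta\,\|Y_s-Y'_s\|_2$. Hence
\[
\|Y_s-Y'_s\|_2\le\|u^G(s,\cdot)-u^{G'}(s,\cdot)\|_\infty+C\sqrt\delta\,\|Y_s-Y'_s\|_2 .
\]
For small $\delta$ we get $\|u^G(t,\cdot)-u^{G'}(t,\cdot)\|_\infty\le2\|u^G(s,\cdot)-u^{G'}(s,\cdot)\|_\infty$. Now iterate.
\end{proof}

\section{Strong solvability of coupled systems}\label{sec:main}

We begin with the failure of Theorem \ref{th:delarue} for path-dependent terminal conditions.

\begin{theo}\label{th:elliptic}
Let $d=2$ and $T=1$. There exists a Lipschitz functional $g:\cC\to[-1,1]$ such that the system
\begin{equation}\label{eq:elliptic}
X^1_t=\int_0^t\big(2+\chi(Y_s)\big)\,\ud W^1_s,\qquad X^2_t=W^2_t,\qquad Y_t=\E_t[g(X)]
\end{equation}
has no strong solution.
\end{theo}

Since $|Y|\le1$, the truncation $\chi$ is never active. By Brownian scaling there is such an example for every $T>0$.

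Next we ask which couplings are affected. We describe a coupling by two functions $b:\R\to\R^d$ and $\sigma:\R\to\R^{d\times d}$, through which a feedback $v$ acts on the state:
\begin{equation}\label{eq:class}
\left\{
\begin{aligned}
X_t&=\int_0^t b(v_s)\,\ud s+\int_0^t\sigma(v_s)\,\ud W_s,\qquad v_s=k(s,X,Y_s,Z_s),\\
Y_t&=g(X)+\int_t^T f(s,X,Y_s,Z_s)\,\ud s-\int_t^TZ_s\,\ud W_s .
\end{aligned}\right.
\end{equation}

\begin{theo}\label{th:class}
Let $b$ and $\sigma$ be bounded and continuously differentiable with bounded derivatives. Assume that $\sigma$ is symmetric, positive semidefinite and not identically zero. The following are equivalent.
\begin{itemize}
\item[(i)] For every $T>0$ and all bounded Lipschitz $k$, $f$ and $g$, the system \eqref{eq:class} has exactly one strong solution.
\item[(ii)] For $T=1$, $f=0$ and all bounded Lipschitz $k=k(t,y)$ and $g$, the system \eqref{eq:class} has at least one strong solution.
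\item[(iii)] The matrix $\sigma$ is constant, and $b(v)-b(0)$ belongs to its range for all $v\in\R$.
\end{itemize}
\end{theo}

Under (iii) the feedback only adds a drift to the Brownian motion. Such systems can be written as
\begin{equation}\label{eq:girs}
\left\{
\begin{aligned}
B_t&=W_t+\int_0^t h(s,B,Y_s,Z_s)\,\ud s,\\
Y_t&=g(B)+\int_t^Tf(s,B,Y_s,Z_s)\,\ud s-\int_t^TZ_s\,\ud W_s .
\end{aligned}\right.
\end{equation}
Here much less than Lipschitz continuity in the path is needed. We assume the following.
\begin{itemize}
\item[(C1)] The functional $g$ is bounded and Borel. The functions $f$ and $h$ on $[0,T]\times\cC\times\R\times\R^d$, with values in $\R$ and $\R^d$, are progressively measurable. Uniformly in $(t,w)\in[0,T]\times\cC$,
\begin{gather*}
|f(0,0)|\le K,\qquad |f(y,z)-f(y',z')|\le K|y-y'|+K(1+|z|+|z'|)|z-z'|,\\
|h(y,z)|\le K(1+|z|),\qquad |h(y,z)-h(y',z')|\le K(|y-y'|+|z-z'|).
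\end{gather*}
\item[(C2)] For independent Brownian motions $B$, $B'$ put
\[
R^\vp_t=\sup_{y,z}\Big\{\frac{|f(t,B,y,z)-f(t,B^\vp,y,z)|}{1+|z|}+|h(t,B,y,z)-h(t,B^\vp,y,z)|\Big\}.
\]
For every $p\ge1$ there is a constant $C_p$ such that, for $0<\vp\le1$,
\[
\|g(B)-g(B^\vp)\|_p+\Big\|\Big(\int_0^T|R^\vp_t|^2\ud t\Big)^{1/2}\Big\|_p\le C_p\,\vp .
\]
\end{itemize}
Condition (C2) expresses variational differentiability through difference quotients. It holds if the data are Lipschitz in the path. The condition on $g$ holds for every $g\in\D^{1,\infty}$, which is the assumption of \cite{AIR}. Indeed, for smooth $g$ the derivative $\partial_\vp g(B^\vp)$ is, given $B^\vp$, a centered Gaussian variable with variance $|Dg(B^\vp)|_H^2$.

\begin{theo}\label{th:pos}
Assume (C1) and (C2). Then for every $T>0$ the system \eqref{eq:girs} has exactly one strong solution.
\end{theo}

Our last result concerns systems with a finite dimensional state and random coefficients, as in \cite{MY} and \cite{MWZZ}.

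\begin{theo}\label{th:random}
Let $d=3$ and $T=2$. There exist a progressively measurable $\R^3$-valued process $\Gamma$ with $|\Gamma|\le1$, and an $\F_T$-measurable random function $g:\R^3\to[-1,1]$ with Lipschitz constant at most $2$, such that
\[
X_t=\int_0^t\Gamma_s\,\chi(Y_s)\,\ud s+W_t,\qquad Y_t=\E_t[g(X_T)]
\]
has no strong solution.
\end{theo}

\section{Pathwise uniqueness for Malliavin differentiable drifts}\label{sec:sobolev}

A Girsanov transformation reduces \eqref{eq:girs} to a decoupled BSDE and an SDE with path-dependent drift. Tsirelson's example \cite{Tsi} shows that such an SDE need not have a strong solution. One Malliavin derivative of the drift rules this out.

\begin{theo}\label{th:sobolev}
Let $\beta$ be a progressively measurable process on $\cC$ which belongs to $\D^{1,2}(H)$. On a filtered probability space carrying a Brownian motion $W$, let $B^0$ and $B^1$ be adapted solutions of
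\begin{equation}\label{eq:sde}
B_t=W_t+\int_0^t\beta_s(B)\,\ud s,\qquad \int_0^T|\beta_s(B)|^2\ud s<\infty\quad\text{a.s.}
\end{equation}
Then $B^0=B^1$ almost surely.
\end{theo}

\begin{proof}
For $\theta\in[0,1]$ let $u^\theta=(1-\theta)\beta(B^0)+\theta\beta(B^1)$ and $B^{(\theta)}=W+\int_0^\cdot u^\theta_s\ud s$. Put $\cE^\theta=\cE(-\int u^\theta\ud W)_T$. For every Borel function $G\ge0$ on $\cC$,
\begin{equation}\label{eq:dom}
\E\big[\cE^\theta G(B^{(\theta)})\big]\le\int G\,\ud\mu .
\end{equation}
To see this, switch $u^\theta$ off when $\int_0^\cdot|u^\theta_s|^2\ud s$ reaches $N$, apply Girsanov's theorem, and let $N\to\infty$. Since $\log\cE^\theta$ is a quadratic polynomial in $\theta$, the variable $\ell=\min_\theta\cE^\theta$ is almost surely positive.

Choose smooth cylindrical functionals $\beta^n\to\beta$ in $\D^{1,2}(H)$, each depending on finitely many values of the path. With $\delta=\beta(B^1)-\beta(B^0)\in H$, the fundamental theorem of calculus gives
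\[
\beta^n(B^1)-\beta^n(B^0)=\Big(\int_0^1D\beta^n(B^{(\theta)})\,\ud\theta\Big)\delta ,
\]
where $D\beta^n$ is regarded as a Hilbert-Schmidt operator on $H$. By \eqref{eq:dom},
\[
\E\Big[\ell\int_0^1\|D\beta^n-D\beta\|_{HS}(B^{(\theta)})\,\ud\theta\Big]\to0,\qquad
\E\big[\ell\,|\beta^n-\beta|_H(B^i)\big]\to0,\quad i=0,1.
\]
Therefore $\delta=\mathcal K\delta$ almost surely, with the Hilbert-Schmidt operator $\mathcal K=\int_0^1D\beta(B^{(\theta)})\ud\theta$. As $\beta$ is adapted, $D_s\beta_t=0$ for $s>t$. By \eqref{eq:dom}, the kernel $\mathcal K(t,s)$ then vanishes for almost all $s>t$ as well. Hence
\[
|\delta_t|^2\le\Big(\int_0^t|\mathcal K(t,s)|^2\ud s\Big)\int_0^t|\delta_s|^2\ud s\quad\text{for almost all }t .
\]
The first factor is integrable in $t$, so Gronwall's lemma gives $\delta=0$.
\end{proof}

\section{A priori estimates and proof of the existence results}\label{sec:apriori}

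The following estimate is of the type proved in Section 3 of \cite{AIR}.

\begin{lemma}[A priori estimate]\label{lem:apriori}
Let $M$ be a Brownian motion relative to some filtration. Let $U$ be bounded, with $\ud U=-G\,\ud t+V\ud M$ and $\|V\|_{BMO}<\infty$. Assume that
\[
|G|\le\Lambda(|U|+|V|)+A
\]
for progressively measurable processes $A\ge0$ and $\Lambda\ge1$ with $\|\Lambda\|_{BMO}\le K$. Then there are $p$ and $C$, depending only on $K$ and $T$, such that
\[
\E\Big[\sup_t|U_t|^2+\int_0^T|V_t|^2\ud t\Big]\le C\,\Big\||U_T|+\int_0^TA_t\,\ud t\Big\|_p^2 .
\]
\end{lemma}
\begin{proof}
Let $q$ be conjugate to the exponent $r$ of Lemma \ref{lem:bmo}, let $p=8q$, and assume that $\eta=|U_T|+\int_0^TA_t\ud t$ is in $L^p$. Write $G=\alpha U+\gamma\cdot V+A'$ with $|\alpha|,|\gamma|\le\Lambda$ and $|A'|\le A$. Let $\cE=\cE(\int\gamma\,\ud M)$ and $\eta'=\eta\exp\int_0^T\Lambda_t\ud t$. The representation formula for linear BSDEs and H\"older's inequality give
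\[
|U_t|\le\E\big[(\cE_T/\cE_t)\,\eta'\,\big|\F_t\big]\le C\,\E[(\eta')^q|\F_t]^{1/q}.
\]
By Doob's inequality and Lemma \ref{lem:bmo}, $\|\sup_t|U_t|\|_{4q}\le C\|\eta'\|_{4q}\le C\|\eta\|_p$. It\^o's formula for $U^2$ and Young's inequality yield
\[
\frac12\E\int_0^T|V_t|^2\ud t\le\E\Big[U_T^2+4\sup_t|U_t|^2\int_0^T\Lambda_t^2\ud t+2\sup_t|U_t|\int_0^TA_t\ud t\Big].
\]
The right hand side is at most $C\|\eta\|_p^2$ by H\"older's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pos}]
\emph{Step 1: the decoupled equation.} Put $F=f+z\cdot h$. By (C1),
\[
|F|\le C(1+|y|+|z|^2),\qquad |F(y,z)-F(y',z')|\le C(1+|z|+|z'|)(|y-y'|+|z-z'|).
\]
A BSDE with bounded terminal condition and a continuous generator of this growth has a solution with bounded first component (\cite{Kob}, Theorem 2.3). So there are progressively measurable functionals $\bar Y$ and $\bar Z$ on $\cC$, with $\bar Y$ bounded, such that for any Brownian motion $B$ the pair $(\bar Y(B),\bar Z(B))$ solves
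\begin{equation}\label{eq:dec}
Y_t=g(B)+\int_t^TF(s,B,Y_s,Z_s)\,\ud s-\int_t^TZ_s\,\ud B_s .
\end{equation}
In any filtration for which $B$ is a Brownian motion, it is the only solution with bounded $Y$. This follows from part 4) of Lemma \ref{lem:bmo} and from Lemma \ref{lem:apriori} with $A=0$. Define
\[
\beta_t(w)=h\big(t,w,\bar Y_t(w),\bar Z_t(w)\big).
\]

\emph{Step 2: variational differentiability.} We work in the filtration of the Brownian motion $M=(B,B')$. Let $(Y,Z)$ and $(Y^\vp,Z^\vp)$ be the values of $(\bar Y,\bar Z)$ at $B$ and at $B^\vp$. The $BMO$ norm of $1+|Z|+|Z^\vp|$ is bounded uniformly in $\vp$; let $\Lambda$ be a large constant multiple of this process. Then $U=Y-Y^\vp$ satisfies $\ud U=-G\,\ud t+V\ud M$, where
\[
V=(Z-Z^\vp\cos\vp,\,-Z^\vp\sin\vp),\qquad G=F(\cdot,B,Y,Z)-F(\cdot,B^\vp,Y^\vp,Z^\vp).
\]
Since $|Z-Z^\vp|\le|V|+\vp\Lambda$, we have
\[
|G|\le\Lambda(|U|+|V|)+A,\qquad A=\Lambda R^\vp+\vp\Lambda^2 .
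\]
By (C2) and Lemma \ref{lem:bmo}, $\||U_T|+\int_0^TA_t\ud t\|_p\le C\vp$. Moreover
\[
|\beta(B)-\beta(B^\vp)|\le R^\vp+K(|U|+|V|+\vp\Lambda).
\]
Lemma \ref{lem:apriori} gives $\E|\beta(B)-\beta(B^\vp)|_H^2\le C\vp^2$. Thus $\beta\in\D^{1,2}(H)$ by Lemma \ref{lem:rot}.

\emph{Step 3: existence.} The process $\beta$ has finite $BMO$ norm. Under the equivalent measure $\cE(\int\beta\,\ud w)_T\cdot\mu$, the coordinate process is a weak solution of \eqref{eq:sde}. By Theorem \ref{th:sobolev} and the Yamada-Watanabe theorem, \eqref{eq:sde} has a solution $B$ adapted to $(\F_t)$ with the same law. We use the version in \cite{Kur}, which allows the integrability condition to be part of the notion of solution. Put $(Y,Z)=(\bar Y(B),\bar Z(B))$. Substituting $\ud B=\ud W+\beta(B)\ud t$ in \eqref{eq:dec} gives \eqref{eq:girs}, and $Z$ is square integrable by part 3) of Lemma \ref{lem:bmo}.

\emph{Step 4: uniqueness.} Let $(B,Y,Z)$ be a strong solution. Then $Z$, and hence $h_t=h(t,B,Y_t,Z_t)$, has finite $BMO$ norm. Under the measure $\cE(-\int h\,\ud W)_T\cdot P$, the process $B$ is an $(\F_t)$-Brownian motion and $(Y,Z)$ solves \eqref{eq:dec}. By Step 1, $(Y,Z)=(\bar Y(B),\bar Z(B))$. So $B$ solves \eqref{eq:sde}, and Theorem \ref{th:sobolev} applies.
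\end{proof}

\begin{proof}[Proof of (iii)$\Rightarrow$(i) in Theorem \ref{th:class}]
Let $\sigma^+$ be the pseudoinverse of $\sigma$, let $\Phi(w)_t=b(0)t+\sigma w_t$, and put
\[
h(t,w,y,z)=\sigma^+\big(b(k(t,\Phi(w),y,z))-b(0)\big).
\]
Through $X=\Phi(B)$, the strong solutions of \eqref{eq:class} correspond bijectively to those of \eqref{eq:girs} with data $h$, $f(t,\Phi(w),y,z)$ and $g(\Phi(w))$. These data are bounded and Lipschitz, so Theorem \ref{th:pos} applies.
\end{proof}

\section{A feedback loop on a single interval}\label{sec:feedback}

We turn to the counterexamples. In this section $J=[t,s]$ is a subinterval of $[0,1]$. We suppose that, for a fixed vector $e$, the process $\Xi=e\cdot X$ obeys one of the following equations on $J$, with a constant $\kappa>0$.
\begin{itemize}
\item[(I)] $\ud\Xi=m(Y)\,\ud r+\varsigma(Y)\cdot\ud W$. Here $m$ and $\varsigma$ are bounded and Lipschitz, and for all $y$ we have $|\varsigma(y)|=1+\kappa\chi(y)$ and $\varsigma(y)\cdot\varsigma(0)\ge\frac12$.
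\item[(II)] $\ud\Xi=(m+\kappa\chi(Y))\,\ud r$, with a constant $m$.
\end{itemize}
In both cases $Y$ can be estimated from the path of $X$. For an integer $N\ge1$ let $\Delta=|J|/N$ and $r_i=t+i\Delta$. Define
\[
\hat Y=\frac1\kappa\Big(\frac1N\sum_{i=0}^{N-1}\sqrt{\frac{\pi}{2\Delta}}\,\big|\Xi_{r_{i+1}}-\Xi_{r_i}\big|-1\Big),\qquad
\bar Y=\frac1N\sum_{i=0}^{N-1}Y_{r_i}\qquad\text{in case (I)},
\]
\[
\hat Y=\frac1\kappa\Big(\frac{\Xi_s-\Xi_t}{|J|}-m\Big),\qquad \bar Y=\frac1{|J|}\int_JY_r\,\ud r\qquad\text{in case (II)}.
\]

\begin{lemma}\label{lem:probe}
There is a constant $C_0$, independent of $J$ and $N$, with the following properties. As a functional of $X$, $\hat Y$ is Lipschitz with constant $C_0\sqrt N/|J|$. If $Y$ is a martingale on $J$ with $|Y|\le1$, then $\E_t|\hat Y-\bar Y|\le C_0/\sqrt N$.
\end{lemma}
\begin{proof}
The Lipschitz bound is immediate, and in case (II) we have $\hat Y=\bar Y$. In case (I) write
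\[
\Xi_{r_{i+1}}-\Xi_{r_i}=\varsigma(Y_{r_i})\cdot(W_{r_{i+1}}-W_{r_i})+R_i .
\]
By It\^o's isometry, $\E_t[R_i^2]\le C\Delta^2+C\Delta\,\E_t[(Y_{r_{i+1}}-Y_{r_i})^2]$. The squared increments of $Y$ add up to at most $1$ in conditional mean. Hence, by the Cauchy-Schwarz inequality, $\frac1N\sum_i\E_t|R_i|/\sqrt\Delta\le C/\sqrt N$. The variables
\[
\sqrt{\frac{\pi}{2\Delta}}\,\big|\varsigma(Y_{r_i})\cdot(W_{r_{i+1}}-W_{r_i})\big|-(1+\kappa Y_{r_i})
\]
are martingale differences with bounded conditional variances. So their average is also at most $C/\sqrt N$ in conditional mean absolute value.
\end{proof}

We now close the loop. Fix $\theta\in(0,1)$, $y\in\R$ and $c>0$ with $|y|+c\le1$. For an $\F_t$-measurable input $a$ with values in $[-1,1]$, consider the equation for $\Xi$ together with
\begin{equation}\label{eq:loop}
Y_r=\E_r[\,y+cQ\,],\quad r\in J,\qquad Q=\chi\Big(\theta a+(1-\theta)\frac{\hat Y-y}{c}\Big).
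\end{equation}
The input enters $Q$ only with the factor $\theta$. The next lemma shows that an input $a=\pm1$ is nevertheless reproduced at full size.

\begin{lemma}[Amplification]\label{lem:amp}
Put $\delta=C_0/(\theta c\sqrt N)$.
\begin{itemize}
\item[1)] Every solution of \eqref{eq:loop} satisfies $\E_t|Q-a|\le\delta$ on $\{|a|=1\}$.
\item[2)] There is a continuous deterministic function $\Theta:[-1,1]\to[-1,1]$ such that every solution of \eqref{eq:loop} satisfies $Y_t=\Theta(a)$. A solution exists for every deterministic $a$, and
\[
\Theta(1)-\Theta(-1)\ge2c(1-\delta).
\]
\end{itemize}
\end{lemma}
\begin{proof}
1) Let $\bar Q=(\bar Y-y)/c$. It is an average of conditional expectations of $Q$, so $|\bar Q|\le1$ and $\E_t\bar Q=\E_tQ$. Since $1-\chi(r)\le(1-r)^+$, on $\{a=1\}$ we have
\[
0\le1-Q\le(1-\theta)(1-\bar Q)+|\hat Y-\bar Y|/c .
\]
Taking conditional expectations and using Lemma \ref{lem:probe} gives $\theta\,\E_t[1-Q]\le C_0/(c\sqrt N)$. The event $\{a=-1\}$ is treated in the same way.

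2) In case (II), $Q=a$ gives a solution. Any solution satisfies
\[
\E_t|Q-a|\le(1-\theta)\E_t|\bar Q-a|\le(1-\theta)\E_t|Q-a| ,
\]
so $Q=a$. We may take $\Theta(a)=y+ca$.

In case (I), adjoin to $\Xi$ the $d-1$ coordinates of $W$ orthogonal to $\varsigma(0)$. The resulting diffusion matrix is bounded, and its determinant has modulus $\varsigma(Y)\cdot\varsigma(0)\ge\frac12$. So it is uniformly elliptic. For a suitable constant $\lambda$ and a Lipschitz function $G_N:\R\to[-1,1]$ we can write
\[
y+cQ=G_N(S_N),\qquad S_i=\theta a+\lambda\sum_{j<i}|\Xi_{r_{j+1}}-\Xi_{r_j}| .
\]
Suppose that a Lipschitz function $G_{i+1}:\R\to[-1,1]$ has been defined. For $S\in\R$ consider the Markovian system on $[r_i,r_{i+1}]$ with terminal condition $G_{i+1}(S+\lambda|\Xi_{r_{i+1}}-\Xi_{r_i}|)$. By Theorem \ref{th:delarue} it has a unique solution. Let $G_i(S)$ be the initial value of its backward component. By Lemma \ref{lem:stab}, $G_i$ is Lipschitz, and the function $u^G$ of Theorem \ref{th:delarue} depends continuously on $S$. Concatenating the corresponding forward equations therefore gives a solution of \eqref{eq:loop}.

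Conversely, let any solution be given, and suppose that $Y_{r_{i+1}}=G_{i+1}(S_{i+1})$. Conditionally on $\F_{r_i}$, it solves the Markovian system above with the frozen parameter $S=S_i$. Uniqueness gives $Y_{r_i}=G_i(S_i)$. By backward induction, $Y_t=\Theta(a)$ with $\Theta(a)=G_0(\theta a)$.

Finally, part 1) gives $|\Theta(\pm1)-(y\pm c)|\le c\delta$ in both cases.
\end{proof}

\section{Proof of the non-existence}\label{sec:nonex}

Throughout let $t_n=2^{-n}$, $n\ge0$. The contradiction will come from the following form of Tsirelson's argument.

\begin{lemma}\label{lem:tsi}
For $n\ge1$ let $\rho_n$ be a function of the increments of $W$ on $[t_n,t_{n-1}]$, with $|\rho_n|\le1$ and $|\E\rho_n|\le\frac12$. For $n\ge0$ let $A_n$ be $\F_{t_n}$-measurable with $|A_n|\le1$. If
\[
\sum_{n\ge1}\E|A_{n-1}-\rho_nA_n|<\infty,
\]
then $\E|A_n|\to0$.
\end{lemma}
\begin{proof}
Let $\gamma_n=\sum_{j>n}\E|A_{j-1}-\rho_jA_j|$. For $l>n$ we have $\E|A_n-\rho_{n+1}\cdots\rho_lA_l|\le\gamma_n$. The factors in this product are independent, so letting $l\to\infty$ gives $|\E A_n|\le\gamma_n$.

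Let $\cG_l$ be generated by the increments of $W$ after $t_l$. Then $\rho_{n+1}\cdots\rho_l$ is $\cG_l$-measurable, while $A_l$ is independent of $\cG_l$. Hence
\[
\E\big|\E[A_n|\cG_l]\big|\le|\E A_l|+\gamma_n\le\gamma_l+\gamma_n .
\]
Up to null sets, the $\sigma$-fields $\cG_l$ increase to the $\sigma$-field generated by $W$. Martingale convergence gives $\E|A_n|\le\gamma_n$.
\end{proof}

Let $T=1$. Split $[t_n,t_{n-1}]$ at its midpoint $s_n$ into $J_n=[t_n,s_n]$ and $I_n=[s_n,t_{n-1}]$. We consider forward equations, driven by $Y$ and $W$, with two properties.
\begin{itemize}
\item[(F1)] On the intervals $J_n$, the process $\Xi=e\cdot X$ obeys (I) or (II), with coefficients that do not depend on $n$.
\item[(F2)] There are a vector $e'$, a unit vector $e''$ and a constant $m'$ such that $\ud(e'\cdot X)=m'\,\ud r+e''\cdot\ud W$ on the intervals $I_n$.
\end{itemize}

\begin{theo}\label{th:cascade}
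Assume (F1) and (F2). Then there is a Lipschitz functional $g:\cC\to[-1,1]$ such that the forward equation together with $Y_t=\E_t[g(X)]$ has no strong solution.
\end{theo}

\begin{proof}
For $n\ge1$ put
\[
\eps_n=4^{-n},\qquad\theta_n=\eps_n^2,\qquad N_n=\lceil C_0^2\rceil\,4^{8n},
\]
and let $\hat Y_n$ be the functional of Section \ref{sec:feedback} for $J=J_n$ and $N=N_n$.

\emph{Step 1: flips and dithers.} By (F2), the increments of $e'\cdot X$ over the two halves of $I_n$ are independent Gaussian variables. Apply their distribution functions and rescale to $[-1,1]$. This defines functionals $U_n$ and $U'_n$ of the path, with Lipschitz constants at most $C2^{n/2}$. Along any solution of the forward equation, they are independent, uniformly distributed on $[-1,1]$, and functions of the increments of $W$ on $I_n$. Put
\[
\rho_n=\chi\big((U'_n+\tfrac12)/\eps_n\big).
\]
Then $\E\rho_n=\frac12$ and $P(|\rho_n|<1)=\eps_n$.

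We will use the following identity. If $\Theta:[-1,1]\to[-1,1]$ is Borel and $|r|\le1-\eps_n$, then $r+U_n$ is uniform on an interval containing $[-\eps_n,\eps_n]$. Therefore
\begin{equation}\label{eq:dither}
\E\,\Theta\Big(\chi\Big(\frac{r+U_n}{\eps_n}\Big)\Big)
=\frac{1-\eps_n+r}{2}\,\Theta(1)+\frac{1-\eps_n-r}{2}\,\Theta(-1)+\frac{\eps_n}{2}\int_{-1}^1\Theta(a)\,\ud a .
\end{equation}
This is affine in $r$, whatever the shape of $\Theta$.

\emph{Step 2: the constants.} We define numbers $y_n,c_n$ and functions $\Theta_n$ recursively, starting with $\Theta_0(a)=a$. Given $\Theta_{n-1}$, identity \eqref{eq:dither} and $\E\rho_n=\frac12$ show that
\begin{equation}\label{eq:affine}
\E\,\Theta_{n-1}\Big(\chi\Big(\frac{(1-\eps_n)\rho_nq+U_n}{\eps_n}\Big)\Big)=y_n+c_nq,\qquad|q|\le1,
\end{equation}
for some $y_n\in\R$ and
\[
c_n=\frac{1-\eps_n}{4}\big(\Theta_{n-1}(1)-\Theta_{n-1}(-1)\big).
\]
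As $|\Theta_{n-1}|\le1$, we have $|y_n|+|c_n|\le1$. We claim that $c_n\ge4^{-n}$. This holds for $c_1=\frac38$. If it holds for $n$, then
\begin{equation}\label{eq:delta}
\frac{C_0}{\theta_nc_n\sqrt{N_n}}\le\eps_n .
\end{equation}
Let $\Theta_n$ be the function of Lemma \ref{lem:amp} for the parameters $J_n,N_n,\theta_n,y_n,c_n$. Then
\[
c_{n+1}\ge\tfrac12(1-\eps_{n+1})(1-\eps_n)\,c_n\ge c_n/4 ,
\]
which proves the claim and completes the recursion.

\emph{Step 3: the terminal condition.} For $a\in[-1,1]$ and $x\in\cC$ define
\begin{align*}
\mathcal Q_n(a,x)&=\chi\Big(\theta_na+(1-\theta_n)\frac{\hat Y_n(x)-y_n}{c_n}\Big),\\
\cS_n(a,x)&=\chi\Big(\frac{(1-\eps_n)\rho_n(x)\,\mathcal Q_n(a,x)+U_n(x)}{\eps_n}\Big).
\end{align*}
The map $\cS_n$ takes values in $[-1,1]$ and depends on $x$ only through its increments on $[t_n,t_{n-1}]$. Its Lipschitz constant in $a$ is at most $\theta_n/\eps_n=\eps_n$. By Lemma \ref{lem:probe} and $c_n\ge4^{-n}$, its Lipschitz constant in $x$ is at most
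\[
C\,4^n\big(2^{n/2}+4^n2^{n/2}+4^n2^n\sqrt{N_n}\big)\le C\,2^{13n}.
\]
Since the maps $\cS_n(\cdot,x)$ are contractions, the limits
\[
A_n(x)=\lim_{l\to\infty}\cS_{n+1}(\cdot,x)\circ\cdots\circ\cS_l(\cdot,x)\,(0),\qquad n\ge0,
\]
exist uniformly in $x$. They satisfy $A_{n-1}(x)=\cS_n(A_n(x),x)$, and $A_n$ depends only on the path up to time $t_n$. We set $g=A_0$. Then $|g|\le1$, and the Lipschitz constant of $g$ is at most
\[
\sum_{n\ge1}C\,2^{13n}\prod_{j<n}\eps_j=C\sum_{n\ge1}2^{13n-n(n-1)}<\infty .
\]

\emph{Step 4: every solution runs through the loops.} Suppose that $(X,Y)$ is a strong solution. Write $A_n=A_n(X)$ and $Q_n=\mathcal Q_n(A_n,X)$. We show by induction that $Y_{t_n}=\Theta_n(A_n)$. For $n=0$ this is the terminal condition. Assume it for $n-1$. The variable $Q_n$ is $\F_{s_n}$-measurable, and $(\rho_n,U_n)$ is independent of $\F_{s_n}$. So \eqref{eq:affine} gives
\[
Y_{s_n}=\E_{s_n}[\Theta_{n-1}(A_{n-1})]=y_n+c_nQ_n .
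\]
Thus on $J_n$ the solution satisfies \eqref{eq:loop} with input $a=A_n$. Part 2) of Lemma \ref{lem:amp} gives $Y_{t_n}=\Theta_n(A_n)$, which completes the induction. Part 1) and \eqref{eq:delta} give
\begin{equation}\label{eq:trans}
\E_{t_n}|Q_n-A_n|\le\eps_n\quad\text{on }\{|A_n|=1\}.
\end{equation}

\emph{Step 5: the contradiction.} Let $r_n=(1-\eps_n)\rho_nQ_n$, so that $A_{n-1}=\chi((r_n+U_n)/\eps_n)$. Since $U_n$ is independent of $r_n$ and $|r_n|\le1-\eps_n$, we have
\begin{equation}\label{eq:sat}
P(|A_{n-1}|<1)=\eps_n,\qquad\E[A_{n-1}\,|\,r_n]=r_n .
\end{equation}
The second identity is \eqref{eq:dither} with $\Theta(a)=a$. By \eqref{eq:trans} and \eqref{eq:sat}, $\E|Q_n-A_n|\le3\eps_n$. It follows that
\[
\E|r_n-\rho_nA_n|\le4\eps_n,\qquad\E[1-|r_n|]\le6\eps_n .
\]
A variable $A$ with values in $[-1,1]$ and mean $r$ satisfies $\E|A-r|\le2(1-|r|)$, as one sees by comparing $A$ and $r$ with the endpoint nearest to $r$. Hence $\E|A_{n-1}-r_n|\le12\eps_n$, and altogether
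\[
\E|A_{n-1}-\rho_nA_n|\le16\,\eps_n .
\]
Lemma \ref{lem:tsi} now gives $\E|A_n|\to0$. But $\E|A_n|\to1$ by \eqref{eq:sat}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:elliptic}]
The process $\Xi=X^1/2$ obeys (I) with $m=0$, $\kappa=\frac12$ and $\varsigma(y)=(1+\chi(y)/2,\,0)$. Property (F2) holds with $e'\cdot X=X^2$. Apply Theorem \ref{th:cascade}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:class}]
Clearly (i) implies (ii). We show that (ii) fails if (iii) does.

Suppose first that $\sigma$ is not constant. Since $\sigma$ is the unique nonnegative square root of $\sigma^2$, there is a vector $e$ for which $v\mapsto|\sigma(v)e|^2$ is not constant. Choose $v_0$ at which this function has nonzero derivative. Being nonnegative, it is positive there, and we normalize $e$ so that $|\sigma(v_0)e|=1$. For small $\kappa>0$, the inverse function theorem provides a bounded Lipschitz function $v(\cdot)$ with $v(0)=v_0$ and
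\[
|\sigma(v(y))e|=1+\kappa\chi(y),\qquad \sigma(v(y))e\cdot\sigma(v_0)e\ge\tfrac12 .
\]
With the feedback $v(Y)$, the process $e\cdot X$ obeys (I).

Suppose next that $\sigma$ is constant and that some $b(v)-b(0)$ is not in its range. Then there is $e\in\ker\sigma$ for which $e\cdot b$ is not constant. In the same way we find $v_0$ and $v(\cdot)$ with $e\cdot b(v(y))=e\cdot b(v_0)+\kappa\chi(y)$. With the feedback $v(Y)$, the process $e\cdot X$ obeys (II).

In both cases $\sigma(v_0)\ne0$. Put $k(t,y)=v(y)$ for $t\in\bigcup_nJ_n$, and $k(t,y)=v_0$ otherwise. Then (F1) holds, and (F2) holds for any $e'$ with $|\sigma(v_0)e'|=1$. Theorem \ref{th:cascade} shows that (ii) fails.
\end{proof}

\section{Systems with random coefficients}\label{sec:random}

A finite dimensional state cannot store the inputs of infinitely many stages. We therefore use two coordinates in turn as memory, stop writing at a random stage, and amplify only once, at the end.

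\begin{proof}[Proof of Theorem \ref{th:random}]
It suffices to construct an example for the forward equation $X_t=\int_0^t\Gamma_s\chi(Y_s)\ud s$. The theorem then follows on replacing $X$ by $X+W$ and $g(x)$ by $g(x-W_T)$.

Divide $[t_n,t_{n-1}]$, $n\ge1$, into three equal parts. From the increments of $W$ on the first part, construct a fair sign $\rho_n$ and an independent variable $U_n$ which is uniform on $[-1,1]$. Denote the middle part by $J_n$. From the increments on the last part, construct an event $E_n$ of probability $p_n=2^{1-n}$. By the Borel-Cantelli lemma and $p_1=1$, the index
\[
\nu=\max\{n:E_n\text{ occurs}\}
\]
is almost surely well defined. Note that $\{\nu\le n\}\in\F_{t_n}$ and $P(\nu>n)\le2^{1-n}$. Put $\lambda_n=p_n|J_n|=\frac23\,4^{-n}$, and let $i(n)\in\{1,2\}$ have the parity of $n$. With the unit vectors $e_1,e_2,e_3$ define
\[
\Gamma_t=\begin{cases}\mathbf 1_{\{\nu\le n\}}\,e_{i(n)},&t\in J_n,\\ e_3,&t\in[1,2],\\0,&\text{otherwise,}\end{cases}
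\qquad
g(x)=\chi\Big(x^3+\rho_\nu\big(x^{i(\nu+1)}+\tfrac12\lambda_{\nu+1}U_\nu\big)\Big).
\]
Suppose that $(X,Y)$ is a strong solution, and let
\[
\Phi_n=\rho_n\big(X^{i(n+1)}_{t_n}+\tfrac12\lambda_{n+1}U_n\big),\qquad\eta_n=\sgn\Phi_n .
\]
Almost surely $\Phi_n\ne0$, because $U_n$ is independent of $\F_{t_n}$. On $\{\nu=n\}$ the coordinate $X^{i(n+1)}$ is constant after $t_n$. Therefore
\[
Y_2=\chi\Big(\Phi_\nu+\int_1^2Y_t\,\ud t\Big).
\]
Let $V=\int_1^2(1-Y_t)\ud t\ge0$. On $\{\Phi_\nu>0\}$ we have $1-Y_2\le(V-\Phi_\nu)^+$, and $\E_1[1-Y_2]=\E_1V$. Hence $\E_1[V\wedge\Phi_\nu]\le0$, so $V=0$ and $Y_1=1$ on this event. Arguing in the same way on $\{\Phi_\nu<0\}$, we obtain $Y_1=\eta_\nu$.

Now let $t\in J_n$. For $j<n$, the variable $\mathbf 1_{\{\nu=j\}}\eta_j$ is the product of $\rho_j$ and a function of $\F_{t_j}$, $U_j$ and $E_j$. Its conditional expectation given $\F_t$ therefore vanishes. The variable $\eta_n$ is $\F_t$-measurable, and $E_n$ is independent of $\F_t$. Consequently
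\[
Y_t=p_n\eta_n\quad\text{on }\{\nu\le n\}.
\]
On this event we obtain
\[
X^{i(n)}_{t_{n-1}}=\sum_{j\ge0}\lambda_{n+2j}\,\eta_{n+2j},\qquad\big|X^{i(n)}_{t_{n-1}}-\lambda_n\eta_n\big|\le\frac{\lambda_n}{15}.
\]
It follows that $\eta_{n-1}=\rho_{n-1}\eta_n$ on $\{\nu\le n\}$, for $n\ge2$. So the variables $A_n=\eta_{n+1}$ satisfy the assumptions of Lemma \ref{lem:tsi}. This contradicts $|A_n|=1$.
\end{proof}

\noindent\textbf{Example.} Let $g\in\D^{1,\infty}$ be bounded, and let $\mathcal A\subset\R^d$ be closed and convex with $0\in\mathcal A$. Consider the problem of minimizing
\[
\E\Big[g\Big(W+\int_0^\cdot\alpha_s\ud s\Big)+\frac12\int_0^T|\alpha_s|^2\ud s\Big]
\]
over $(\F_t)$-progressively measurable, square integrable controls with values in $\mathcal A$. Let $h(z)$ be the projection of $-z$ onto $\mathcal A$, and let $f=\frac12|h|^2$. Then (C1) and (C2) hold, and the generator in \eqref{eq:dec} is $F(z)=\min_{a\in\mathcal A}(\frac12|a|^2+a\cdot z)$. For each control, the process $\bar Y(W+\int\alpha\,\ud s)+\frac12\int|\alpha|^2\ud s$ is a submartingale. It is a martingale for the control $\alpha=h(Z)$ provided by Theorem \ref{th:pos}. So an optimal control exists in the strong formulation, without any convexity of $g$. For $\mathcal A=\R^d$ this shows that the infimum in the variational formula of Bou\'e and Dupuis \cite{BD} is attained.

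\medskip
\noindent\textbf{Remarks.}

1. For the system \eqref{eq:elliptic} there is no H\"older estimate in terms of the terminal condition, even when the latter depends on finitely many values of the path. Put
\[
g_n^\pm(x)=\cS_1(\cdot,x)\circ\cdots\circ\cS_n(\cdot,x)\,(\pm1).
\]
These functionals are uniformly bounded and uniformly Lipschitz, and $\|g_n^+-g_n^-\|_\infty\le2^{1-n(n+1)}$. The corresponding solutions start from $\Theta_n(1)$ and $\Theta_n(-1)$, which differ by at least $4^{-n}$. Thus Lemma \ref{lem:stab}, and bounds on difference quotients of the kind obtained in \cite{AIR}, cannot hold with constants that are uniform in the number of observation times.

2. Our counterexamples use either path dependence or random coefficients. They do not decide whether a degenerate finite dimensional Markovian system with bounded smooth deterministic coefficients always has a strong solution.

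\end{document}
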